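\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\IP}{\operatorname{IP}}
\newcommand{\EP}{\operatorname{EP}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Whitney forms and superspace power ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crowley and Larson constructed a deletion-contraction short exact sequence for superspace central zonotopal algebras, and they deduced the Hilbert series conjectured by Rhoades, Tewari, and Wilson. Their argument rests on cohomology vanishing on augmented wonderful varieties. We give a short proof that uses only linear algebra, by writing down a basis of the inverse system which consists of products of Whitney forms. We also give direct proofs of their descriptions of inverse systems as spaces of sections.
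\end{abstract}

\maketitle

\section{Introduction}

Let $x_1, \dotsc, x_n$ be linear forms which span the dual of an $r$-dimensional complex vector space $L$. Zero forms and repeated forms are allowed. Set $E = \{1, \dotsc, n\}$ and $H_i = \ker x_i$. For $v \in L$, set
$$\supp(v) = \{i \in E : x_i(v) \neq 0\} \quad \text{and} \quad \rho(v) = |\supp(v)|.$$
An element $i$ is a \emph{loop} if $x_i = 0$, and it is a \emph{coloop} if some vector has support $\{i\}$. The \emph{deletion} $L \setminus i$ is the space $L$ with the forms $x_j$ for $j \neq i$. The \emph{contraction} $L/i$ is the space $H_i$ with the restrictions of those forms.

The superspace ring $\Psi_L = \Sym L \otimes \wedge^\bullet L$ has a commuting generator $v$ and an anticommuting generator $dv$ for each $v \in L$, and it is bigraded accordingly. It acts on the ring $\Psi_{L^*}$ of polynomial differential forms on $L$: the element $v$ acts by the directional derivative $D_v$, and $dv$ acts by the contraction $\iota_v$. For an integer $k$, the $k$th \emph{superspace zonotopal algebra} is
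$$\cZ_{L,k} = \frac{\Psi_L}{(v^{\rho(v)+k+1}, \, v^{\rho(v)+k} dv : v \in L \setminus \{0\})},$$
where the ideal is taken to be the unit ideal if $\rho(v) + k < 0$ for some $v \neq 0$. This ideal is the differential closure of the power ideal studied by Ardila and Postnikov \cite{AP} and by Holtz and Ron \cite{HR}. The cases $k = 0$ and $k=-1$ are called external and central. The \emph{inverse system} $\cC_{L,k} \subseteq \Psi_{L^*}$ is the space of forms killed by the ideal. Acting and then taking the constant term pairs $\Psi_L$ and $\Psi_{L^*}$ perfectly in each bidegree, so $\cC_{L,k}$ is the bigraded dual of $\cZ_{L,k}$.

If $i$ is not a loop, choose $e \in L$ with $x_i(e) = 1$, and set
$$\psi(\omega) = \big(\omega|_{H_i}, \, (\iota_e \omega)|_{H_i}\big) \quad \text{for } \omega \in \Psi_{L^*}.$$
Our main purpose is to give an elementary proof of the following two results of Crowley and Larson. In the second, $T_L$ is the Tutte polynomial of the matroid of $x_1, \dotsc, x_n$.

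\begin{theorem}[{\cite[Theorem 1.6]{CL}}]\label{thm:exact}
Let $k \le 0$, and suppose that $i$ is neither a loop nor a coloop. Then the sequence
$$0 \to \cC_{L \setminus i, k}^{\bullet - 1, \bullet} \xrightarrow{\ x_i \ } \cC_{L,k}^{\bullet, \bullet} \xrightarrow{\ \psi \ } \cC_{L/i,k}^{\bullet, \bullet} \oplus \cC_{L/i,k}^{\bullet, \bullet - 1}$$
is exact, and $\psi$ is surjective when $k = 0$ or $k = -1$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.7]{CL}}]\label{cor:hilbert}
The Hilbert series of $\cZ_{L,-1}$ is
$$\sum_{\ell, p} \dim \cZ_{L,-1}^{\ell,p} \, q^\ell t^p = (1+t)^r q^{n-r} \, T_L\Big(\frac{1}{1+t}, \frac{1}{q}\Big).$$
\end{corollary}

The case $k=0$ of Theorem~\ref{thm:exact} is due to Rhoades, Tewari, and Wilson \cite{RTW}, who also conjectured Corollary~\ref{cor:hilbert}. Following the method of \cite{AP}, they prove surjectivity together with the statement that certain monomials in the $x_i$ and $dx_i$ span $\cC_{L,0}$. Such monomials do not span $\cC_{L,-1}$ in general, see Example~\ref{ex:triangle}. Crowley and Larson instead identify $\cC_{L,-1}$ with a space of twisted logarithmic forms on the augmented wonderful variety, and they deduce surjectivity from a vanishing theorem. Their proof uses derived pushforwards of sheaves of logarithmic forms, Serre duality, toric vanishing, and Klyachko's description of toric vector bundles. We know of no other proof in the central case.

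\medskip

We show that the original induction works for $k=-1$ once monomials are replaced by products of Whitney forms. For $S \subseteq E$, let $x_S = \prod_{i \in S} x_i$ and $dx_S = \prod_{i \in S} dx_i$. Products of differential forms are taken in increasing order of the index. Let $\kappa$ be contraction with the Euler vector field, i.e., the odd derivation of $\Psi_{L^*}$ with $\kappa(x) = 0$ and $\kappa(dx) = x$ for $x \in L^*$. The forms $\kappa(dx_S)$, such as $x_1$ and $x_1 dx_2 - x_2 dx_1$, are the \emph{Whitney forms} \cite{Whitney}. See \cite{AFW} for their description in terms of $\kappa$.

A subset $B \subseteq E$ is a \emph{basis} if $(x_b)_{b \in B}$ is a basis of $L^*$. Given $B$, let $(v_b)_{b \in B}$ be the dual basis of $L$, and let $c(b) = \min \supp(v_b)$. The sets of \emph{internally passive} and \emph{externally passive} elements are
\begin{align*}
\IP(B) &= \{b \in B : c(b) < b\}, \\
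\EP(B) &= \{j \in E \setminus B : j \in \supp(v_b) \text{ for some } b \in B \text{ with } b < j\}.
\end{align*}
These are the usual notions, because $\supp(v_b)$ is the fundamental cocircuit of $b$, and $\{j\} \cup \{b : j \in \supp(v_b)\}$ is the fundamental circuit of $j$. As $\supp(v_b) \cap B = \{b\}$, we have $c(b) \notin B$ for $b \in \IP(B)$. A subset $S \subseteq \IP(B)$ is therefore the disjoint union of the sets $S_j = \{b \in S : c(b) = j\}$ for $j \in E \setminus B$. Define
$$\omega_{B,S} = \prod_{j \in E \setminus B} \phi_j, \quad \text{where } \phi_j = \begin{cases} \kappa(dx_j \, dx_{S_j}) & j \in \EP(B), \\ dx_{S_j} & j \notin \EP(B). \end{cases}$$
This form has bidegree $(|\EP(B)|, |S|)$.

\begin{theorem}\label{thm:basis}
The forms $\omega_{B,S}$, where $B$ is a basis and $S \subseteq \IP(B)$, are a basis of $\cC_{L,-1}$.
\end{theorem}

The forms $\omega_{B, \emptyset} = x_{\EP(B)}$ are the classical basis for the inverse system of the central zonotopal algebra, see \cite{DR, HR, AP}. A monomial basis of $\cC_{L,0}$ indexed by activities is given in \cite{RTW}. The new ingredient here is the grouping of $S$ according to the value of $c$. A Whitney form has degree at most one in every direction, however many hyperplanes it involves, and the grouping guarantees that this saves one degree in every direction. See Lemma~\ref{lem:member}.

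\medskip

The geometric descriptions of inverse systems in \cite{CL} are not needed for the results above, but they follow quickly from the same degree count. For $F \subseteq E$, set $L_F = \bigcap_{i \in F} H_i$. We call $F$ a \emph{proper flat} if $F \neq E$ and $x_i|_{L_F} \neq 0$ for all $i \notin F$. The \emph{augmented wonderful variety} $W_L$ of \cite{BHMPW} is obtained from $\P(L \oplus \C)$ by blowing up the strict transforms of the subspaces $\P L_F$ of the hyperplane at infinity, starting with those of smallest dimension. It is smooth, and $W_L \setminus L$ is a simple normal crossings divisor with one component $D_F$ for each proper flat $F$. Let $\Omega_L$ be the bundle of $1$-forms with logarithmic poles along this divisor. We regard sections as forms on $L$ by restriction.

\begin{theorem}[{\cite[Theorems 1.1 and 1.5]{CL}}]\label{thm:sections}
Let $F$ range over the proper flats.
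\begin{enumerate}
\item For any integers $a_F$, the inverse system of the ideal $(v^{a_F + 1} : v \in L_F \setminus \{0\})$ of $\Sym L$ is $H^0(W_L, \OO(\sum_F a_F D_F))$. Here the ideal is the unit ideal if some $a_F$ is negative.
\item For $k \le 0$, we have $\cC_{L,k} = \bigoplus_p H^0(W_L, \OO(\sum_F (n - |F| + k) D_F) \otimes \wedge^p \Omega_L)$.
\end{enumerate}
\end{theorem}

The line bundle in (2) is denoted $\OO(1, \dotsc, 1)(k\alpha)$ in \cite{CL}. We neither use nor reprove the vanishing theorems of that paper. Apart from the construction of $W_L$, the only result that we quote in our proofs is Tutte's activity formula \eqref{eq:tutte}.

\section{Superspace preliminaries}

Let $U$ be a nonzero subspace of $L$. Linear coordinates $y_1, \dotsc, y_m, z_1, \dotsc, z_{r-m}$ on $L$ are \emph{adapted} to $U$ if $U = \{z_1 = \dotsb = z_{r-m} = 0\}$. For $\omega \in \Psi_{L^*}$, let $\deg_U \omega$ be the degree of $\omega$ when each $y_a$ and $dy_a$ has weight $1$ and each $z_b$ and $dz_b$ has weight $0$, with $\deg_U 0 = -\infty$. This does not depend on the adapted coordinates, because a change of such coordinates preserves the span of the $z_b$. We write $\deg_v$ for $\deg_{\C v}$, and we call $\deg_L$ the \emph{total degree}. For polynomials, $\deg_v$ is the directional degree used in \cite{AP}.

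\begin{lemma}\label{lem:degree}
Let $v \in L$ be nonzero, and let $\omega, \eta \in \Psi_{L^*}$.
\begin{enumerate}
\item We have $\deg_v(\omega \eta) \le \deg_v \omega + \deg_v \eta$. For nonzero $x \in L^*$, the number $\deg_v x = \deg_v dx$ is $1$ if $x(v) \neq 0$ and is $0$ otherwise, and $\deg_v(x \eta) = \deg_v x + \deg_v \eta$.
\item For any $S \subseteq E$, both $dx_S$ and $\kappa(dx_S)$ have $\deg_v \le 1$.
\item In coordinates adapted to $U$, write $\omega = \sum_\mu \mu \, \omega_\mu$, where $\mu$ runs over the monomials in the $z_b$ and $dz_b$, and $\omega_\mu$ involves only the $y_a$ and $dy_a$. View $\omega_\mu$ as a form on $U$. If $v \in U$, then $\deg_v \omega = \max_\mu \deg_v \omega_\mu \le \deg_U \omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use coordinates adapted to $\C v$ which include $x$. For (2), use coordinates $y, z_1, \dotsc, z_{r-1}$ adapted to $\C v$. The form $dx_S$ has constant coefficients and $dy \, dy = 0$, so $\deg_v dx_S \le 1$. The operator $\kappa$ replaces $dy$ by $y$ or $dz_b$ by $z_b$, so it does not increase $\deg_v$. For (3), make a linear change of the $y_a$ so that only $y_1$ is nonzero on $v$. Then $\deg_v$ is the degree in $y_1$ and $dy_1$, and the claim is clear.
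\end{proof}

The definition of $\cC_{L,k}$ makes sense when the $x_i$ do not span $L^*$. We allow this in the next lemma, in Section~\ref{ssec:deletion}, and in Lemma~\ref{lem:total}.

\begin{lemma}\label{lem:inverse}
A form $\omega$ lies in $\cC_{L,k}$ if and only if $\deg_v \omega \le \rho(v) + k$ for all $v \neq 0$.
\end{lemma}

\begin{proof}
If $\rho(v) + k < 0$ for some $v \neq 0$, then both conditions say that $\omega = 0$. Otherwise, fix $v \neq 0$ and set $N = \rho(v) + k$. In coordinates adapted to $\C v$ with $y(v) = 1$, write $\omega = \sum_a y^a (\sigma_a + dy \, \tau_a)$, where $\sigma_a$ and $\tau_a$ involve neither $y$ nor $dy$. Then $D_v^{N+1} \omega = 0$ if and only if $\sigma_a = \tau_a = 0$ for $a > N$, and $D_v^N \iota_v \omega = 0$ if and only if $\tau_a = 0$ for $a \ge N$. Together, these conditions say that $\deg_v \omega \le N$.
\end{proof}

\section{Superspace zonotopal algebras}

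In this section, we prove Theorem~\ref{thm:exact}, Corollary~\ref{cor:hilbert}, and Theorem~\ref{thm:basis}.

\subsection{The deletion-contraction sequence}\label{ssec:deletion}

The arguments in this subsection are those of \cite{RTW}, expressed in terms of degrees. Suppose that $i$ is not a loop. We take $x_i$ to be one coordinate on $L$, and we take the other coordinates to vanish on $e$. Every form can then be written uniquely as
\begin{equation}\label{eq:expand}
\omega = \omega_0 + dx_i \, \omega_1 + x_i \eta,
\end{equation}
where $\omega_0$ and $\omega_1$ involve neither $x_i$ nor $dx_i$. Viewing these as forms on $H_i$, we have $\psi(\omega) = (\omega_0, \omega_1)$. In particular, for any forms $\xi$ and $\eta$,
\begin{equation}\label{eq:triangular}
\psi(\xi) = (\xi|_{H_i}, \, *) \quad \text{and} \quad \psi(dx_i \, \xi + x_i \eta) = (0, \, \xi|_{H_i}).
\end{equation}

\begin{proposition}\label{prop:left}
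If $i$ is not a loop, then for any $k$ there is an exact sequence
$$0 \to \cC_{L \setminus i,k} \xrightarrow{\ x_i \ } \cC_{L,k} \xrightarrow{\ \psi \ } \cC_{L/i,k} \oplus \cC_{L/i,k}.$$
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:inverse}. For nonzero $v \in H_i$, the number $\rho(v)$ is the same for $L$ and $L/i$, and Lemma~\ref{lem:degree}(3) with $U = H_i$ gives $\deg_v \omega_0, \deg_v \omega_1 \le \deg_v \omega$. So $\psi$ has the stated target. By \eqref{eq:expand}, the forms killed by $\psi$ are the multiples of $x_i$. For every $v \neq 0$, deleting $i$ lowers $\rho(v)$ by $\deg_v x_i$, so Lemma~\ref{lem:degree}(1) shows that $x_i \eta \in \cC_{L,k}$ if and only if $\eta \in \cC_{L \setminus i,k}$.
\end{proof}

\begin{proposition}\label{prop:external}
The space $\cC_{L,0}$ is spanned by the monomials $x_A dx_S$ with $A \cap S = \emptyset$. When $k=0$, the map $\psi$ of Proposition~\ref{prop:left} is surjective.
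\end{proposition}

\begin{proof}
These monomials lie in $\cC_{L,0}$ by Lemmas~\ref{lem:degree}(1) and \ref{lem:inverse}. We induct on $n$. If every element is a loop, then $\cC_{L,0} = \C$. Otherwise, let $i$ be any element which is not a loop, and let $\xi$ range over the monomials $x_A dx_S$ with $A \cap S = \emptyset$ and $i \notin A \cup S$. By induction, the $\xi|_{H_i}$ span $\cC_{L/i,0}$, so \eqref{eq:triangular} shows that the $\psi(\xi)$ and $\psi(dx_i \, \xi)$ span the target of $\psi$. By induction and Proposition~\ref{prop:left}, the $x_i \xi$ span its kernel.
\end{proof}

\subsection{The central case}

We now assume again that the $x_i$ span $L^*$.

\begin{lemma}\label{lem:member}
For any basis $B$ and any $S \subseteq \IP(B)$, we have $\omega_{B,S} \in \cC_{L,-1}$.
\end{lemma}

\begin{proof}
Fix $v \neq 0$. For $j \in E \setminus B$, call $\{j\} \cup S_j$ the \emph{block} of $j$. The blocks are pairwise disjoint, and they are disjoint from $B \setminus S$. By Lemma~\ref{lem:degree}, we have $\deg_v \phi_j \le 1$, and $\deg_v \phi_j \le 0$ if the block of $j$ misses $\supp(v)$. So $\deg_v \omega_{B,S}$ is at most the number of blocks which meet $\supp(v)$. We need this number to be less than $\rho(v)$. It suffices to show that $\supp(v)$ either meets $B \setminus S$ or contains two elements of one block.

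Suppose that $\supp(v)$ misses $B \setminus S$. Then $v = \sum_{b \in R} x_b(v) v_b$, where $R = \supp(v) \cap B$ is a nonempty subset of $S$. Let $j$ be the smallest value of $c$ on $R$. If two elements of $R$ attain this value, then both lie in the block of $j$. If only one element $b$ does, then $x_j(v_{b'}) = 0$ for every other $b' \in R$, because $j < c(b')$. Hence $x_j(v) = x_b(v) x_j(v_b) \neq 0$, and $\supp(v)$ contains both $j$ and $b$.
\end{proof}

Next, we compare the forms $\omega_{B,S}$ with those attached to the deletion and the contraction of the largest element $n$, which we denote by $\omega'$ and $\omega''$, respectively.

\begin{lemma}\label{lem:recursion}
Let $B$ be a basis, and let $S \subseteq \IP(B) \setminus \{n\}$.
\begin{enumerate}
\item If $n \notin B$, then $\IP(B)$ is the same for $L$ and $L \setminus n$. We have $\omega_{B,S} = \omega'_{B,S}$ if $n$ is a loop, and $\omega_{B,S} = x_n \omega'_{B,S}$ otherwise.
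\item If $n \in B$, then the basis $B \setminus \{n\}$ of $L/n$ has internally passive set $\IP(B) \setminus \{n\}$, and $\omega_{B,S}|_{H_n} = \omega''_{B \setminus \{n\},S}$.
\item If $n \in B$, then $n \in \IP(B)$ if and only if $n$ is not a coloop. In that case, $\omega_{B, S \cup \{n\}} \equiv \pm dx_n \, \omega_{B,S}$ modulo $x_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Deleting $n$ does not change the vectors $v_b$, and $c(b) \le b < n$. So it changes neither $c$ nor $\IP(B)$ nor the factors $\phi_j$ with $j < n$, and $S_n = \emptyset$. We have $n \in \EP(B)$ if and only if $x_n \neq 0$, so $\phi_n$ is $1$ for a loop and is $\kappa(dx_n) = x_n$ otherwise.

(2) The vectors $v_b$ with $b \neq n$ lie in $H_n$. They form the dual basis for $B \setminus \{n\}$, and they have the same supports in $L/n$ as in $L$, so the numbers $c(b)$ are unchanged. The set $\EP(B)$ is also unchanged, as its definition only involves $v_b$ for $b < n$. Finally, $\kappa$ commutes with restriction to $H_n$.

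(3) We have $c(n) = n$ if and only if $\supp(v_n) = \{n\}$, which happens exactly when $n$ is a coloop. Adding $n$ to $S$ changes only the factor $\phi_{c(n)}$. Up to sign, it replaces a factor $\xi$ by $dx_n \, \xi$, or it replaces a factor $\kappa(\xi)$ by $\kappa(dx_n \, \xi) = x_n \xi - dx_n \, \kappa(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
The forms lie in $\cC_{L,-1}$ by Lemma~\ref{lem:member}. We induct on $n$. If $n = 0$, then $L = 0$, the space $\cC_{L,-1}$ is $\C$, and the only form is $1$. If $n$ is a loop, then $\cC_{L,-1} = \cC_{L \setminus n,-1}$, and the result follows from Lemma~\ref{lem:recursion}(1).

Suppose that $n$ is a coloop, and choose $e$ with support $\{n\}$. Every $\omega \in \cC_{L,-1}$ has $\deg_e \omega \le 0$, so $\omega = \omega_0$ in \eqref{eq:expand}. The restriction map $\cC_{L,-1} \to \cC_{L/n,-1}$ is therefore injective. Every basis contains $n$, so Lemma~\ref{lem:recursion}(2) and (3) and induction show that this map takes the family $(\omega_{B,S})$ to a basis. Hence this family is a basis.

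Suppose that $n$ is neither a loop nor a coloop, and consider the sequence of Proposition~\ref{prop:left} with $i = n$ and $k = -1$. By Lemma~\ref{lem:recursion}(1) and induction, the forms $\omega_{B,S}$ with $n \notin B$ are a basis of $\ker \psi$. The remaining forms come in pairs $\omega_{B,S}, \omega_{B, S \cup \{n\}}$ with $n \in B \setminus S$, one pair for each form $\omega'' = \omega''_{B \setminus \{n\}, S}$ of $L/n$. By Lemma~\ref{lem:recursion}(2) and (3) and \eqref{eq:triangular},
\begin{equation}\label{eq:lift}
\psi(\omega_{B,S}) = (\omega'', \, *) \quad \text{and} \quad \psi(\omega_{B, S \cup \{n\}}) = (0, \, \pm \omega'').
\end{equation}
By induction, the $\omega''$ are a basis of $\cC_{L/n,-1}$, so the elements \eqref{eq:lift} are a basis of $\cC_{L/n,-1} \oplus \cC_{L/n,-1}$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Exactness is Proposition~\ref{prop:left}, and the degree shifts can be read off from \eqref{eq:expand}. Surjectivity for $k = 0$ is Proposition~\ref{prop:external}. For $k = -1$, relabel so that $i = n$. The elements \eqref{eq:lift} then span the target of $\psi$.
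\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hilbert}]
By Theorem~\ref{thm:basis}, the Hilbert series is $\sum_B q^{|\EP(B)|}(1+t)^{|\IP(B)|}$. Now apply the activity formula \cite{Tutte, Crapo}
\begin{equation}\label{eq:tutte}
T_L(x,y) = \sum_{B \text{ basis}} x^{r - |\IP(B)|} y^{n - r - |\EP(B)|}. \qedhere
\end{equation}
\end{proof}

\begin{example}\label{ex:triangle}
Let $r = 2$, $n=3$, and $x_3 = x_1 + x_2$. The basis $\{2,3\}$ contributes the forms $1$, $dx_2$, $dx_3$, and $dx_2 dx_3$. The basis $\{1,3\}$ contributes $x_2$ and $x_2 dx_3 - x_3 dx_2$, and the basis $\{1,2\}$ contributes $x_3$. The Hilbert series is $(1+t)^2 + q(2+t)$. The piece of bidegree $(1,1)$ is spanned by $x_2 dx_1 - x_1 dx_2$, so it contains no monomial $x_i dx_j$.
\end{example}

\begin{remark}
If $\nu$ is a nonzero constant $r$-form and $f$ is a polynomial, then $\deg_v(f \nu) = \deg_v f + 1$. Lemma~\ref{lem:inverse} thus gives $\cC_{L,k}^{\bullet,r} = \cC_{L,k-1}^{\bullet,0} \cdot \nu$, which is proved geometrically in \cite{CL} for $k \le 0$. In particular, the polynomials $\omega_{B,B}/\nu$, for bases with $\IP(B) = B$, are a basis for the inverse system of the internal zonotopal algebra. The Hilbert series of that algebra was computed in \cite{HR}, and an explicit basis of its inverse system was first given by Gillespie \cite[Section 4.5]{Gillespie}; we have not compared the two bases. A different realization of the internal zonotopal algebra by differential forms appears in \cite{CP}.
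\end{remark}

\section{Sections on augmented wonderful varieties}

We now prove Theorem~\ref{thm:sections}. The following computation appears in \cite[Theorem 3.4]{CL} for functions, and in the proof of \cite[Proposition 5.1]{CL} for flats with $\dim L_F = 1$. One chart handles all cases.

\begin{proposition}\label{prop:sections}
For any integers $a_F$, we have
$$\bigoplus_p H^0\Big(W_L, \OO\Big(\sum_F a_F D_F\Big) \otimes \wedge^p \Omega_L\Big) = \{\omega \in \Psi_{L^*} : \deg_{L_F} \omega \le a_F \text{ for all proper flats } F\}.$$
\end{proposition}

\begin{proof}
Because $W_L$ is smooth, a section of a vector bundle over $L$ extends to $W_L$ if and only if it is regular at the generic point of each $D_F$. It therefore suffices to show that a nonzero $p$-form $\omega$, viewed as a rational section of $\wedge^p \Omega_L$, has a pole of order exactly $\deg_{L_F} \omega$ along $D_F$.

The blow-ups which precede that of $\P L_F$ are isomorphisms over the generic point of $\P L_F$, and the later ones are isomorphisms over the generic point of every divisor. So we may compute on the blow-up of $\P(L \oplus \C)$ along $\P L_F$ alone. Choose coordinates adapted to $L_F$, and set $u = 1/y_1$ and $w_a = y_a/y_1$ for $2 \le a \le m$. The functions $u$, $w_a$, and $u z_b$ are coordinates on an affine chart of $\P(L \oplus \C)$, in which $\P L_F$ is cut out by $u$ and the $u z_b$. Hence $u$, $w_a$, and $z_b$ are coordinates on a chart of the blow-up, in which $D_F = \{u = 0\}$. The forms
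$$u \, dy_1 = -\frac{du}{u}, \qquad u \, dy_a = dw_a - w_a \frac{du}{u} \quad (a \ge 2), \qquad dz_b$$
are a frame of $\Omega_L$ at the generic point of $D_F$. Write $\omega = \sum_{I,J} f_{I,J}(y,z) \, dy_I dz_J$. Its coefficients in the induced frame of $\wedge^p \Omega_L$ are
$$u^{-|I|} f_{I,J}(1/u, w_2/u, \dotsc, w_m/u, z).$$
If $f_{I,J} \neq 0$, then the order of the pole of this function along $u = 0$ is $|I|$ plus the degree of $f_{I,J}$ in $y$. The largest of these orders is $\deg_{L_F} \omega$.
\end{proof}

\begin{lemma}\label{lem:total}
If $L \neq 0$ and $k \le 0$, then every element of $\cC_{L,k}$ has total degree at most $n + k$.
\end{lemma}

\begin{proof}
If $r = 1$, then the total degree is $\deg_v$, and we apply Lemma~\ref{lem:inverse}. If every element is a loop, then the same lemma shows that $\cC_{L,0} = \C$ and that $\cC_{L,k} = 0$ for $k < 0$. Otherwise, choose $i$ which is not a loop, so $H_i \neq 0$, and induct on $n$. Let $\omega \in \cC_{L,k}$ be homogeneous of total degree greater than $n+k$. Both components of $\psi(\omega)$ are homogeneous of total degree greater than $n-1+k$, so they vanish by induction. By Proposition~\ref{prop:left}, $\omega = x_i \eta$ with $\eta \in \cC_{L \setminus i,k}$, and $\eta$ vanishes for the same reason.
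\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
(1) If some $a_F$ is negative, then both spaces are zero by Proposition~\ref{prop:sections}. Otherwise, a polynomial $f$ has $\deg_{L_F} f \le a_F$ if and only if it is killed by $\Sym^{a_F+1} L_F$. This space is spanned by the powers $v^{a_F+1}$ with $v \in L_F$, so the result is the case $p = 0$ of Proposition~\ref{prop:sections}.

(2) By Proposition~\ref{prop:sections}, we must show that $\omega \in \cC_{L,k}$ if and only if $\deg_{L_F} \omega \le n - |F| + k$ for every proper flat $F$. Suppose that these inequalities hold, and let $v \neq 0$. Then $F = E \setminus \supp(v)$ is a proper flat with $v \in L_F$, so $\deg_v \omega \le \deg_{L_F} \omega \le \rho(v) + k$. By Lemma~\ref{lem:inverse}, $\omega \in \cC_{L,k}$.

Conversely, let $\omega \in \cC_{L,k}$, and let $F$ be a proper flat. Equip $U = L_F$ with the $n - |F|$ forms $x_i|_U$ for $i \notin F$. This does not change $\rho(v)$ for $v \in U$. By Lemmas~\ref{lem:degree}(3) and \ref{lem:inverse}, each coefficient $\omega_\mu$ lies in $\cC_{U,k}$, so it has total degree at most $n - |F| + k$ by Lemma~\ref{lem:total}. This says that $\deg_{L_F} \omega \le n - |F| + k$.
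\end{proof}

\begin{remark}
In coordinates adapted to $U$, the ideal $(v, dv : v \in U)^{a+1}$ of $\Psi_L$ is a monomial ideal, and the forms that it kills are those with $\deg_U \le a$. So if all $a_F \ge 0$, then the space in Proposition~\ref{prop:sections} is the inverse system of
$$\sum_F (v, dv : v \in L_F)^{a_F + 1}.$$
Taking $a_F = n - |F| + k$ with $k \ge 1$ gives generators for the ideals whose explicit description is asked for in \cite[Section 5.1]{CL}.
\end{remark}

\begin{thebibliography}{BHMPW22}

\bibitem[AFW06]{AFW} D.~N. Arnold, R.~S. Falk, and R.~Winther, \emph{Finite element exterior calculus, homological techniques, and applications}, Acta Numer. \textbf{15} (2006), 1--155.

\bibitem[AP10]{AP} F.~Ardila and A.~Postnikov, \emph{Combinatorics and geometry of power ideals}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4357--4384. Correction, ibid. \textbf{367} (2015), 3759--3762.

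\bibitem[BHMPW22]{BHMPW} T.~Braden, J.~Huh, J.~P. Matherne, N.~Proudfoot, and B.~Wang, \emph{A semi-small decomposition of the Chow ring of a matroid}, Adv. Math. \textbf{409} (2022), 108646.

\bibitem[CL26]{CL} C.~Crowley and M.~Larson, \emph{Cohomological aspects of power ideals}, arXiv:2604.06601.

\bibitem[CP26]{CP} C.~Crowley and N.~Proudfoot, \emph{Whitehouse representations and canonical forms}, arXiv:2612.12165.

\bibitem[Cra69]{Crapo} H.~H. Crapo, \emph{The Tutte polynomial}, Aequationes Math. \textbf{3} (1969), 211--229.

\bibitem[DR90]{DR} N.~Dyn and A.~Ron, \emph{Local approximation by certain spaces of exponential polynomials, approximation order of exponential box splines, and related interpolation problems}, Trans. Amer. Math. Soc. \textbf{319} (1990), 381--403.

\bibitem[Gil18]{Gillespie} B.~R. Gillespie, \emph{The generalized external order, and applications to zonotopal algebra}, Ph.D. thesis, University of California, Berkeley, 2018.

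\bibitem[HR11]{HR} O.~Holtz and A.~Ron, \emph{Zonotopal algebra}, Adv. Math. \textbf{227} (2011), 847--894.

\bibitem[RTW24]{RTW} B.~Rhoades, V.~Tewari, and A.~Wilson, \emph{Tutte polynomials in superspace}, arXiv:2404.01450.

\bibitem[Tut54]{Tutte} W.~T. Tutte, \emph{A contribution to the theory of chromatic polynomials}, Canad. J. Math. \textbf{6} (1954), 80--91.

\bibitem[Whi57]{Whitney} H.~Whitney, \emph{Geometric integration theory}, Princeton University Press, 1957.

\end{thebibliography}

\end{document}
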